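\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ra}{\vartheta}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oF}{\mathring{\mathcal{F}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oT}{\mathring{T}}
\newcommand{\of}{\mathring{f}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Billiards with Small Holes via Bounded Variation along Unstable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Demers, Wright and Young on the
finite horizon periodic Lorentz gas with a small hole, placed either on a
scatterer or inside the table. Smooth initial distributions share one escape
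rate and one limiting distribution. The latter is conditionally invariant
and singular, has positive densities along unstable manifolds, and tends to
the smooth invariant measure as the hole shrinks. The proof works with
densities of bounded variation on unstable curves. It uses no Markov tower,
no coupling, no homogeneity strips and no distortion or holonomy estimates.
Its only statistical input is that the closed billiard is mixing.
\end{abstract}

A billiard table with a hole loses mass. Suppose particles are released
according to a smooth distribution, and each is removed when it first reaches
the hole. How fast does the population decay, and how are the survivors
distributed after a long time? One hopes that neither answer depends on the
initial distribution, and that a small hole disturbs the equilibrium of the
closed table only slightly. For the periodic Lorentz gas with finite horizon,
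Demers, Wright and Young \cite{DWY} proved all of this, and showed that the
limiting distribution has the geometry of an SRB measure. We give here a short
proof of their four theorems, with the same hypotheses and conclusions.

Our proof rests on one observation. Near a grazing collision the expansion
rate of the billiard map blows up, and its logarithm has unbounded
oscillation. The usual remedy is to cut the phase space into infinitely many
homogeneity strips. But the transport of mass along an unstable curve involves
only the {\it reciprocal} of the expansion rate. As a function on the image
curve, this reciprocal is Lipschitz right up to the singularities, with a norm
that decays exponentially in time. If densities are measured by their total
variation, the strips are therefore unnecessary. A curve breaks into finitely
many pieces, and the hole merely multiplies the densities by the indicator
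functions of a few intervals.

The remaining steps shorten accordingly. An observable can be measured by its
plain integrals over unstable curves. Over two nearby curves the inverse
branches of the map are close and have Lipschitz derivatives, so their
derivatives are close by interpolation; this replaces all comparisons of
Jacobians. Mixing then shows that a high power of the evolution operator of
the leaky system is close in norm to a projection of rank one. We do not assume
exponential decay of correlations or a spectral gap for the closed billiard.
They come out of the same argument.

The study of conditionally invariant measures for chaotic maps goes back to
Pianigiani and Yorke \cite{PY}; see \cite{DY} for a survey. The proof in
\cite{DWY} adapts Young's tower \cite{Y} to the hole and applies the theory of
expanding towers with holes from \cite{BDM}. Demers \cite{D1,D2} later gave a
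proof of the convergence results using transfer operators, and covered more
tables and holes than we do. It relies on the Banach spaces of Demers and Zhang
\cite{DZ} and on the perturbation theory of Keller and Liverani \cite{KL}.
More recently, Demers and Liverani \cite{DL2} used projective cones for holes
that open at sparse times. Canestrari \cite{C} proved convergence by coupling
standard families, for holes on a scatterer, on the way to a linear response
formula. All of these works use homogeneity strips.

The closest relative of our argument is \cite{D2}. In particular, the scheme of
one weak and two strong norms, and the splitting of nearby curves into matched
and unmatched parts, are due to Demers and Liverani \cite{DL1} and were brought
to billiards in \cite{DZ}; our norms are a stripped-down dual form of theirs.
Families of weighted curves and their growth lemma come from the method of
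standard pairs \cite[Ch.~7]{CM}. That a hole adds only a polynomial factor to
the complexity was noticed in \cite{DWY}. Controlling the variation of the
reciprocal derivative, instead of distortion, is classical for interval maps
\cite{LY,R}, including maps with holes \cite{LM}. Strips are also absent from
the norms of \cite{BD}, for the different reason that no Jacobian appears
there. Our contribution is to carry the bounded variation method over to the
billiard map and to draw the resulting simplifications.

\medskip
Sect.~1 states the theorems. Sect.~2 lists the standard facts that we quote
and proves a growth lemma. The main proposition, a spectral gap, is stated in
Sect.~3 and proved in Sect.~4. The theorems are deduced in Sect.~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formulation of Results}

\subsection{Basic definitions}

Given a map $f: M \to M$ and a hole $H \subset M$, put
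\[
M^n = \bigcap_{i=0}^n f^{-i}(M \setminus H), \qquad
M^\infty = \bigcap_{n \ge 0} M^n .
\]
For a finite measure $\eta$, the distribution surviving at time $n$ is
$\of^n_*\eta = f^n_*(1_{M^n}\eta)$. Its mass is $\eta(M^n)$. The
{\it escape rate} of $\eta$ is $-\log\ra(\eta)$, where
$\log \ra(\eta) = \lim_n \frac1n \log \eta(M^n)$ if the limit exists. A
probability measure $\eta$ is {\it conditionally invariant} if
$\of_*\eta = \ra\eta$ for some $\ra \in (0,1]$. In that case
$\ra(\eta) = \ra$.

\subsection{Setting of present work}

The table is the complement in $\mathbb{T}^2$ of finitely many disjoint convex
scatterers, whose boundaries $\Gamma_i$ are $C^3$ and have strictly positive
curvature. The horizon is finite. The collision map $f$ acts on
$M = \bigcup_i \Gamma_i \times [-\frac\pi2,\frac\pi2]$, with coordinates
$(r,\vf)$ given by arc length and the angle to the normal. It preserves the
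probability measure $\nu$ proportional to $\cos\vf\,dr\,d\vf$.

Fix a point $q_0$ of the table. As in \cite{DWY}, $\Sigma_h(q_0)$ denotes the
collection of nonempty holes $\sigma$ of the following kind that lie in the
$h$-neighborhood of $q_0$.

\smallskip\noindent
{\it Holes of Type I.} Here $q_0 \in \bigcup\Gamma_i$, the hole $\sigma$ is an
open interval of $\bigcup\Gamma_i$, and
$H_\sigma = \sigma \times [-\frac\pi2,\frac\pi2]$.

\smallskip\noindent
{\it Holes of Type II.} Here $q_0 \notin \bigcup\Gamma_i$, and $\sigma$ is an
open convex set away from the scatterers, with $C^3$ boundary of positive
curvature. The set $H_\sigma$ is the $f$-image of the set of points whose next
flight meets $\sigma$.

\subsection{Statement of results}

Let $\G$ be the class of finite measures $\eta = \rho\nu$ such that $\rho$ is
Lipschitz on each component of $M$ and strictly positive on $M^\infty$. The
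following are Theorems 1--4 of \cite{DWY}.

\medskip\noindent
{\bf Standing hypotheses:} {\it $f$ and $q_0$ are as in Sect.~1.2, $h>0$ is
sufficiently small, $\sigma \in \Sigma_h(q_0)$, and $H = H_\sigma$.}

\begin{thm}{\bf (Common escape rate).}
There is $\ra_* \in (0,1)$ such that $\ra(\eta)$ exists and equals $\ra_*$ for
every $\eta \in \G$.
\end{thm}

\begin{thm}{\bf (Common limiting distribution).}
There is a conditionally invariant probability measure $\mu_*$, with
$\ra(\mu_*) = \ra_*$, such that for every $\eta \in \G$:

(a) $\of^n_*\eta/\eta(M^n) \to \mu_*$ weakly;

(b) $\ra_*^{-n}\of^n_*\eta \to c(\eta)\mu_*$ weakly, for some $c(\eta)>0$.
\end{thm}

\begin{thm}{\bf (Geometry of limiting distribution).}

(a) The measures $\mu_*$ and $\nu$ are mutually singular.

(b) The conditional densities of $\mu_*$ on local unstable manifolds are
strictly positive.
\end{thm}

Part (b) has the meaning given to it in \cite{DWY}. There are countably many
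measures $\mu_i \le \mu_*$ with $\sum_i \mu_i \ge \mu_*$, each carried by the
union of a continuous family of local unstable manifolds, and the conditional
measures of $\mu_i$ on these curves have strictly positive densities with
respect to arc length.

\begin{thm}{\bf (Small-hole limit).}
For any choice of holes $\sigma_h \in \Sigma_h(q_0)$, we have
$\ra_*(\sigma_h) \to 1$ and $\mu_*(\sigma_h) \to \nu$ weakly as $h \to 0$.
\end{thm}

\noindent{\bf Remarks.} The proof shows that the convergence in Theorem 2 is
exponentially fast on Lipschitz observables, as was known from \cite{D2}. The
shape of the hole enters only through Lemma~\ref{lem:hole}, so unions of a
bounded number of small holes are also covered.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relevant Dynamical Structures}

\noindent{\bf Notation and conventions:} Constants $C$ depend only on the table
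and on $q_0$, and constants $C_n$ may also depend on $n$. {\it Neither depends on
$h$ or $\sigma$.} We treat $r$ as a real variable, so that each component of $M$
is covered by a strip $\mathbb{R} \times [-\frac\pi2,\frac\pi2]$, and we draw
curves in these strips. Tangencies count as collisions, so $f$ is a bijection.

\subsection{The closed billiard (review)}

Let $\kappa$ be the curvature and $\tau$ the length of the free flight. Both are
bounded above and away from zero. Put $S = \partial M \cup f^{-1}\partial M$ and
$S_n = \bigcup_{0 \le j<n} f^{-j}S$. The following is all that we quote about
billiards.

\begin{itemize}
\item[{\bf (F1)}] \cite[Ch.~2]{CM} The involution $(r,\vf) \mapsto (r,-\vf)$
conjugates $f$ to $f^{-1}$. The map $f$ is a $C^2$ diffeomorphism from
$M \setminus S$ onto its image. With the subscript $1$ denoting values at the
image point,
\[
Df = \frac{-1}{\cos\vf_1}
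\begin{pmatrix}
\tau\kappa + \cos\vf & \tau \\
\tau\kappa\kappa_1 + \kappa\cos\vf_1 + \kappa_1\cos\vf & \tau\kappa_1 + \cos\vf_1
\end{pmatrix}.
\]
\item[{\bf (F2)}] \cite[Prop.~4.47]{CM} The set $S$ is the union of $\partial M$
and finitely many continuous decreasing curves, each joining
$\{\vf = \frac\pi2\}$ to $\{\vf = -\frac\pi2\}$.
\item[{\bf (F3)}] (\cite[Lemma 8.4]{BSC}; see also \cite[Sect.~8]{Y}) There are
$K_0$ and numbers $\ell_n>0$ such that $S_n$ cuts any increasing curve of length
at most $\ell_n$ into at most $K_0 n+1$ components.
\item[{\bf (F4)}] (\cite{S}; \cite[Ch.~6]{CM}) The system $(f,\nu)$ is mixing.
\item[{\bf (F5)}] \cite[Sect.~4.11]{CM} A {\it local unstable manifold} is a
curve on which every $f^{-j}$, $j \ge 1$, is smooth, and whose preimages have
lengths tending to zero. All local unstable manifolds through a given point are
contained in a single one.
\end{itemize}

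Fact (F5) is used only for Theorem 3(b).

\subsection{Unstable curves and their inverse branches}

Put $\bar v = \kappa_{\max} + 1/\tau_{\min}$ and
$\Lambda = 1 + \tau_{\min}\kappa_{\min}$. A {\it cone curve} $W$ is the graph of
a Lipschitz function $w: I \to (-\frac\pi2,\frac\pi2)$ on an open interval, with
$\kappa_{\min} \le w' \le \bar v$. We call $I$ its {\it base} and write
$|W| = |I|$, so that $|W| \le \pi/\kappa_{\min}$. The part of $W$ over an interval
$J$ is denoted by $W|_J$. Let $m_W$ be the measure $dr$ on $W$, and write
$\int_W \psi$ for $\int \psi\,dm_W$.

A {\it $u$-curve} is a cone curve with $\Lip(w') \le L$, where $L$ is fixed in
the next lemma. Let $\W$ be the set of $u$-curves. The {\it $n$-pieces} of
$W \in \W$ are the components of $W \setminus S_n$. By (F3), there are at most
$Cn(1+|W|/\ell_n) \le C_n$ of them.

\begin{lemma}\label{lem:branch}
There are $L$ and $n_0$ for which the following hold. Let $n \ge 1$, and let
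$W \in \W$ be disjoint from $S_n$.
\begin{itemize}
\item[(a)] $f^nW$ is a cone curve, and it is a $u$-curve if $n \ge n_0$.
\item[(b)] Let $\xi$ be the map induced by $f^{-n}$ from the base of $f^nW$ to
the base of $W$. Then $0 < (-1)^n\xi' \le C\Lambda^{-n}$ and
$\Lip(\xi') \le Cn\Lambda^{-n}$.
\item[(c)] Let $E_n$ be the $C^1$ line field on $M \setminus S_n$ that $Df^n$
sends to the vertical. Its slope lies in $[-\bar v, -\kappa_{\min}]$, and
$\|Df^j|_{E_n}\| \le C\Lambda^{-j}$ for $0 \le j \le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Along $W$, let the subscript $j$ denote values at $f^jx$. Put $c_j = \cos\vf_j$,
$v_j = d\vf_j/dr_j$ and $A_j = c_j + \tau_j(\kappa_j+v_j)$. By (F1),
\begin{equation}\label{eq:step}
\frac{dr_j}{dr_{j+1}} = -\frac{c_{j+1}}{A_j}, \qquad
v_{j+1} = \kappa_{j+1} + c_{j+1}\,\frac{\kappa_j+v_j}{A_j}.
\end{equation}
Thus the slopes stay in $[\kappa_{\min},\bar v]$. Since
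$A_j \ge \max\{\Lambda c_j, \Lambda-1\}$, we get for $j<n$
\begin{equation}\label{eq:contract}
\left|\frac{dr_j}{dr_n}\right|
= \frac{c_n}{A_j}\prod_{j<i<n}\frac{c_i}{A_i} \le C\Lambda^{j-n}.
\end{equation}
So far we have used only that $W$ is a cone curve.

The function $\kappa$ is $C^1$, and $|d\tau_j| \le |dr_j| + |dr_{j+1}|$ because
$\tau_j$ is the distance between two collision points. Hence $\tau_j$,
$\kappa_j$, $c_j$, $\kappa_{j+1}$ and $c_{j+1}$ are $C$-Lipschitz functions of
$r_{j+1}$. Also $\partial v_{j+1}/\partial v_j = c_{j+1}c_j/A_j^2$. Therefore
$b_j = |dv_j/dr_j|$ satisfies, almost everywhere,
\[
b_{j+1} \le C + \frac{c_{j+1}^2c_j}{A_j^3}\,b_j, \qquad\text{where}\qquad
\prod_{j=i}^{n-1}\frac{c_{j+1}^2c_j}{A_j^3}
= \frac{c_n^2c_i}{A_i^3}\prod_{i<j<n}\Big(\frac{c_j}{A_j}\Big)^3
\le C\Lambda^{3(i-n)}.
\]
It follows that $b_n \le C_0(1+\Lambda^{-3n}L)$, with $C_0$ independent of $L$.
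Taking $L = 2C_0$ and $\Lambda^{3n_0} \ge L$ proves (a).

For (b), take $j=0$ in \eqref{eq:contract}. This expresses $|\xi'|$ as a product
of $n$ factors. By what we have just shown, each is a $C$-Lipschitz function of
$r_n$. One factor is at most $C$, and the others are at most $\Lambda^{-1}$. The
product rule gives (b).

Finally, $Df$ sends a vertical unit vector to a vector of length at least
$\tau_{\min}$ and of slope $\kappa_1 + \cos\vf_1/\tau \in [\kappa_{\min},\bar v]$.
From then on \eqref{eq:step} and \eqref{eq:contract} apply. Reversing time gives
(c).
\end{proof}

\subsection{Geometry of holes in phase space}

By an {\it arc} we mean the graph of a continuous nonincreasing function over a
compact interval of length at most $C$. We will repeatedly use the following
transversality property.

\begin{itemize}
\item[{\bf (T)}] {\it For $\eps \ge 0$, the points of a cone curve that are within
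$\eps$ of a given arc lie over at most $C$ intervals, each of length at most
$C\eps$.}
\end{itemize}

Indeed, we may assume $\eps \le 1$, and then only boundedly many lifts of the arc
matter. Suppose that two points of the curve, at horizontal distance $t$, are
within $\eps$ of the same lift. Since the lift is nonincreasing, either
$t \le 2\eps$ or $\kappa_{\min}t \le 2\eps$.

It is convenient to remove a particle just before its last flight. We therefore
put
\[
B = f^{-1}H, \qquad \hat S = S \cup \partial B, \qquad
\chi_n = \prod_{0 \le j<n} 1_{M \setminus B}\circ f^j .
\]

\begin{lemma}\label{lem:hole}
(a) The set $\hat S$ is contained in a union of at most $C$ arcs.

(b) $m_W(B) \le Ch$ for every cone curve $W$.
\end{lemma}

\begin{proof}
Unfold the table to the plane and fix a scatterer $\Gamma$. Only boundedly many
copies of $\sigma$ can be reached from $\Gamma$ in one flight. For small $h$,
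each of them is at distance at least $C^{-1}$ from $\Gamma$. (For Type I, note
that a flight cannot end on the copy of the scatterer where it began.)

Let $D$ be a point or a copy of a Type II hole, lying outside $\Gamma$. From each
$r \in \Gamma$ there issue at most two rays that pass through the point, or are
tangent to the hole, and they vary continuously with $r$. To first order they
focus at the point of contact. If this is at distance $t$, the focusing condition
reads $d\vf/dr = -\kappa - t^{-1}\cos\vf < 0$. So the corresponding points of $M$
form decreasing curves, which can end only on $\partial M$, at one of the at most
four common tangents of $\Gamma$ and $D$. They thus form boundedly many arcs.

If $x \in \partial B \setminus S$, its flight ends at an endpoint of $\sigma$
(Type I) or is tangent to $\sigma$ (Type II). Together with (F2), this proves (a).

If $x \in B$, its direction is within $Ch$ of the direction toward one of
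boundedly many copies of $q_0$. So $x$ is within $Ch$ of $\partial M$ or of one of
the arcs obtained by taking that copy for $D$. Now (b) follows from (T).
\end{proof}

Everything up to the end of Sect.~4.2 applies also to $B = \emptyset$, that is,
to the closed billiard.

\subsection{Growth of $u$-curves}

Let $g$ be a real function of bounded variation on an interval, extended by zero
to $\mathbb{R}$. Let $Z(g)$ be half of its essential total variation on
$\mathbb{R}$, so that $Z(1_J)=1$ for an interval $J$. Multiplying $g$ by the
indicator of an interval does not increase $Z$. Slice $g$ into the components of
the sets $\{g>t\}$ and $\{g<-t\}$, $t>0$. By the coarea formula, this yields a
measure $\omega$ on intervals such that
\begin{equation}\label{eq:slice}
g = \int \pm 1_J\,d\omega(J) \ \text{ a.e.}, \qquad
\int d\omega = Z(g), \qquad \int |J|\,d\omega(J) = \|g\|_{L^1}.
\end{equation}
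All signs are positive if $g \ge 0$.

A {\it family} $\F$ is a finite list of pairs $(W,g)$, where $W \in \W$ and $g$
has bounded variation on the base of $W$. Summing over the list, put
\[
\F(\psi) = \sum \int_W g\psi, \qquad |\F| = \sum \|g\|_{L^1}, \qquad
Z(\F) = \sum Z(g).
\]
For $n \ge n_0$, define $\F_n$ by replacing each $(W,g)$ with the pairs
$(f^nU,\ (g\circ\xi)\,|\xi'|)$, where $U$ runs over the $n$-pieces of $W$ and $\xi$
is the corresponding inverse branch. Define $\oF_n$ in the same way, after first
multiplying $g$ by $\chi_n$. Then
\[
\F_n(\psi) = \F(\psi\circ f^n), \qquad
\oF_n(\psi) = \F(\chi_n\cdot\psi\circ f^n), \qquad |\oF_n| \le |\F_n| = |\F| .
\]
Evolving for time $n$ and then for time $n'$ is the same as evolving for time
$n+n'$.

\begin{lemma}\label{lem:growth}
There is $\theta<1$, independent of the hole, such that for all $\F$ and
$n \ge n_0$,
\[
Z(\oF_n) \le C\theta^nZ(\F) + C|\F| .
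\]
\end{lemma}

\begin{proof}
First let $\F = (W,1)$, and let $U$ be an $n$-piece of $W$. For $j<n$, the cone
curve $f^jU$ meets $\hat S$ in at most $C$ points, by Lemma~\ref{lem:hole}(a) and
(T). So on $U$ the function $\chi_n$ is the indicator of at most $Cn$ intervals.
By Lemma~\ref{lem:branch}(b), $Z(|\xi'|) \le Cn\Lambda^{-n}$. Summing over the at
most $Cn(1+|W|/\ell_n)$ pieces gives $Z(\oF_n) \le Cn^3\Lambda^{-n} + C_n|W|$.

The new densities depend linearly on the old ones, so \eqref{eq:slice} extends
this to all families:
\[
Z(\oF_n) \le Cn^3\Lambda^{-n}Z(\F) + C_n|\F| .
\]
Fix $n_1 \ge n_0$ for which the first coefficient is at most $\frac12$. Write
$n = kn_1+j$ with $n_0 \le j<n_0+n_1$, and iterate, using that the mass does not
increase.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Escape Dynamics on Observables}

\subsection{Three seminorms}

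If $W, \tilde W \in \W$ are the graphs of $w, \tilde w$ over the same base, let
$d(W,\tilde W) = \sup|w-\tilde w|$. For a bounded Borel function
$\psi: M \to \mathbb{C}$, put
\[
|\psi|_0 = \sup_{W}\Big|\int_W\psi\Big|, \qquad
|\psi|_u = \sup_{W}\frac{\big|\int_W\psi\big|}{|W|^{1/2}}, \qquad
|\psi|_s = \sup_{W \ne \tilde W}
\frac{\big|\int_W\psi - \int_{\tilde W}\psi\big|}{d(W,\tilde W)^{1/4}} .
\]
The suprema are over $u$-curves, with a common base in the last case. Clearly
$|\psi|_0 \le C|\psi|_u$. By \eqref{eq:slice} and the Cauchy--Schwarz inequality,
every family satisfies
\begin{equation}\label{eq:pair}
|\F(\psi)| \le Z(\F)\,|\psi|_0, \qquad
|\F(\psi)| \le \big(Z(\F)\,|\F|\big)^{1/2}\,|\psi|_u .
\end{equation}

The interior of $M$ is foliated by the $u$-curves
$W_t = \{\vf = \kappa_{\min}(r-t)\}$, $t \in \bigcup\Gamma_i$. For a suitable
constant $c_\nu>0$,
\begin{equation}\label{eq:foliate}
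\nu(\psi) = c_\nu\int dt\int_{W_t}\psi\cos\vf .
\end{equation}
Hence $|\nu(\psi)| \le C|\psi|_0$ by \eqref{eq:pair}.

Let $\|\psi\| = |\psi|_u + a|\psi|_s$, where $a>0$ is a constant fixed in
Sect.~4.2. Let $\B_0$ be the space of bounded Borel functions with
$\|\psi\|<\infty$. It contains the Lipschitz functions. Let $\B$ be the Banach
space obtained by dividing out the elements of seminorm zero and completing. The
functionals $\nu$ and $\int_W$, the three seminorms and the inequalities between
them extend to $\B$ by continuity.

\subsection{Main Proposition}

Define $T\psi = \psi\circ f$ and $\oT\psi = 1_{M\setminus B}\cdot\psi\circ f$. Then
$\oT^n\psi = \chi_n\cdot\psi\circ f^n$, and $\F(\oT^n\psi) = \oF_n(\psi)$.

\begin{proposition}\label{prop:main}
Let $h$ be small enough and $\sigma \in \Sigma_h(q_0)$. Then $\oT^n$ is bounded on
$\B$ for $n \ge n_0$. There exist $\ra_* \in (0,1]$, an element $e_* \in \B$ with
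$\nu(e_*)>0$, and a functional $\mu \in \B^*$ with $\mu(1)=1$, such that
\[
\sup_{\|\psi\| \le 1}\big\|\ra_*^{-n}\oT^n\psi - \mu(\psi)e_*\big\| \to 0
\]
exponentially fast as $n \to \infty$. Moreover, $\ra_* \to 1$ and
$\|\mu-\nu\|_{\B^*} \to 0$ as $h \to 0$, uniformly in $\sigma \in \Sigma_h(q_0)$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Proposition}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:four}
For $n \ge n_0$ and $\psi \in \B_0$:
\begin{itemize}
\item[(a)] $|\oT^n\psi|_0 \le C|\psi|_0$;
\item[(b)] $|\oT^n\psi|_u \le C\theta^{n/2}|\psi|_u + C|\psi|_0$;
\item[(c)] $|T^n\psi - \oT^n\psi|_0 \le C_nh^{1/2}|\psi|_u$;
\item[(d)] $|\oT^n\psi|_s \le Cn\Lambda^{-n/4}|\psi|_s + C_n|\psi|_u$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (a)--(c)]
Let $\F = (W,1)$. Then $|\oF_n| \le |W|$, and Lemma~\ref{lem:growth} gives
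$Z(\oF_n) \le C(\theta^n+|W|) \le C$. The same bounds hold for $\F_n$. The first
inequality in \eqref{eq:pair} now gives (a). For (b), use the second inequality in
\eqref{eq:pair} if $|W| \le \theta^n$, and the first if $|W|>\theta^n$.

For (c), subtract the densities of $\oF_n$ from those of $\F_n$. The resulting
family has $Z \le C$. Its mass is at most $\sum_{j<n}m_W(f^{-j}B)$. This is at most
$C_nh$, by Lemma~\ref{lem:hole}(b) applied to the images of the $j$-pieces of $W$
and by Lemma~\ref{lem:branch}(b). Apply the second inequality in \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of (d)]
Let $W,\tilde W \in \W$ have the same base $I$, and let $\delta = d(W,\tilde W)>0$.
On the open set $O = \{x: f^jx \notin \hat S \text{ for } 0 \le j<n\}$, the map $f^n$
is smooth and $\chi_n$ is locally constant.

\smallskip\noindent
{\it Step 1: Discarding.} Let $C_1$ be a large constant, independent of $n$, to be
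fixed in Step 2. Call $x \in W$ {\it bad} if it lies over a point within $C_1\delta$
of $\partial I$, or if $f^jx$ is within $C_1\delta$ of $\hat S$ for some $j<n$. On
each $n$-piece $U$ of $W$, the bad points lie over at most $Cn$ closed intervals of
length at most $C\delta$. This follows from (T), applied to the curves $f^jU$, and
from Lemma~\ref{lem:branch}(b). Remove these intervals from the base of each piece.
What remains is a disjoint union of open intervals $I_i$, at most $Cn$ for each
piece, with $|I \setminus \bigcup I_i| \le C_n\delta$.

\smallskip\noindent
{\it Step 2: Matching.} Let $x \in W|_{I_i}$, and follow the integral curve of $E_n$
through $x$ for a horizontal distance $\delta/\kappa_{\min}$ in each direction. As
long as it stays in $O$, its $j$th image stays within $C\Lambda^{-j}\delta$ of
$f^jx$ for $0 \le j \le n$, by Lemma~\ref{lem:branch}(c). Choose $C_1$ larger than
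this $C$ and than $1/\kappa_{\min}$. Then the curve cannot leave $O$. Indeed, at a
first exit point $y$, take the least $j<n$ with $f^jy \in \hat S$. Since $f^j$ is
continuous at $y$, the point $f^jx$ would be within $C_1\delta$ of $\hat S$, and $x$
would be bad.

The integral curve is decreasing, while $\tilde W$ has slope at least
$\kappa_{\min}$ and passes within vertical distance $\delta$ of $x$. So they meet in
exactly one point $\tilde x$. The map $x \mapsto \tilde x$ is continuous and moves
points by at most $C\delta$. It is injective, because an integral curve meets $W$
only once. It therefore carries the curves $W|_{I_i}$ onto curves
$\tilde W|_{\tilde I_i}$, where the $\tilde I_i$ are disjoint intervals with
$|\tilde I_i| \ge |I_i| - C\delta$. In particular
$|I \setminus \bigcup\tilde I_i| \le C_n\delta$.

The function $\chi_n$ takes the same constant value on $W|_{I_i}$ and on
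$\tilde W|_{\tilde I_i}$. Since $f^n$ maps the integral curves to vertical segments,
the $u$-curves $V_i = f^n(W|_{I_i})$ and $\tilde V_i = f^n(\tilde W|_{\tilde I_i})$
have a common base $J_i$. These curves and their inverse branches satisfy
\begin{equation}\label{eq:close}
d(V_i,\tilde V_i) \le C\Lambda^{-n}\delta, \qquad
\sup_{J_i}|\xi_i - \tilde\xi_i| \le C\delta .
\end{equation}

\noindent
{\it Step 3: Summing.} We estimate $\int_W\oT^n\psi - \int_{\tilde W}\oT^n\psi$. The
unmatched parts of $W$ and $\tilde W$ consist of at most $C_n$ curves, each with base
of length at most $C_n\delta$. By (b), they contribute at most
$C_n\delta^{1/2}|\psi|_u \le C_n\delta^{1/4}|\psi|_u$.

Put $g_i = |\xi_i'|$ and $\tilde g_i = |\tilde\xi_i'|$ on $J_i$. A matched pair with
$\chi_n=0$ contributes nothing, and one with $\chi_n=1$ contributes
\begin{equation}\label{eq:split}
\Big(\int_{V_i}g_i\psi - \int_{\tilde V_i}g_i\psi\Big)
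+ \int_{\tilde V_i}(g_i-\tilde g_i)\psi .
\end{equation}
By \eqref{eq:slice} and \eqref{eq:close}, the first term is at most
$Z(g_i)(C\Lambda^{-n}\delta)^{1/4}|\psi|_s$ in modulus. With $\F = (W,1)$, each $g_i$
is the restriction to an interval of one of the densities of $\F_n$, and each of
these densities is used at most $Cn$ times. Hence
$\sum_iZ(g_i) \le CnZ(\F_n) \le Cn$, and the first terms add up to at most
$Cn\Lambda^{-n/4}\delta^{1/4}|\psi|_s$.

For the second term we use Landau's interpolation argument. The function
$y = \xi_i-\tilde\xi_i$ satisfies $|y| \le C\delta$ by \eqref{eq:close}. By
Lemma~\ref{lem:branch}(b), $y' = \pm(g_i-\tilde g_i)$, and both $|y'|$ and $\Lip(y')$
are at most $C$. If $|J_i| \ge \sqrt\delta$, the mean value theorem on subintervals
of length $\sqrt\delta$ gives $|y'| \le C\sqrt\delta$ throughout $J_i$. Whatever the
length of $J_i$, we conclude that
\[
\|g_i-\tilde g_i\|_{L^1} \le C\sqrt\delta, \qquad Z(g_i-\tilde g_i) \le C .
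\]
By \eqref{eq:pair}, the second term of \eqref{eq:split} is at most
$C\delta^{1/4}|\psi|_u$ in modulus. There are at most $C_n$ such terms, and (d)
follows.
\end{proof}

\subsection{Consequences of mixing}

Fix $N \ge n_0$ so that $C\theta^{N/2} \le \frac14$ in Lemma~\ref{lem:four}(b) and
$CN\Lambda^{-N/4} \le \frac12$ in Lemma~\ref{lem:four}(d). With $C_N$ as in (d), put
$a = 1/(4C_N)$. Then $\|\oT^N\psi\| \le \frac12\|\psi\| + C|\psi|_0$. Iterating, with
the help of Lemma~\ref{lem:four}(a), we obtain
\begin{equation}\label{eq:LY}
\|\oT^{kN}\psi\| \le 2^{-k}\|\psi\| + C|\psi|_0 \le C\|\psi\| \qquad (k \ge 1).
\end{equation}
The same holds for $T$.

\begin{lemma}\label{lem:mix}
As $k \to \infty$, we have $|T^{kN}\psi - \nu(\psi)|_0 \to 0$, uniformly over
$\psi \in \B_0$ with $\|\psi\| \le 1$.
\end{lemma}

\begin{proof}
Fix $\delta \in (0,1)$. Translate a given $u$-curve by a period, so that its base lies
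in a fixed bounded interval. Then trim it to the largest closed subinterval of its
base with endpoints in $\delta\mathbb{Z}$, possibly leaving nothing. This changes the
integral of $\psi$ by at most $2\delta^{1/2}|\psi|_u$. The trimmed curves have
finitely many possible bases, and over each base they are totally bounded for $d$, by
the Arzel\`a--Ascoli theorem. So there is a finite set $\W_\delta$ of $u$-curves, with
closures disjoint from $\partial M$, such that
\begin{equation}\label{eq:net}
|\psi|_0 \le \max_{W \in \W_\delta}\Big|\int_W\psi\Big| + C\delta^{1/4}\|\psi\|
\qquad\text{for all } \psi \in \B_0 .
\end{equation}

Now fix $\psi$ and put $\psi_k = T^{kN}\psi - \nu(\psi)$. By \eqref{eq:LY}, the norms
$\|\psi_k\|$ are bounded. Let $W \in \W_\delta$. For small $s$, the vertical translates
$W+(0,t)$, $0<t<s$, are $u$-curves, and
\[
\int_W\psi_k = \frac1s\int_0^s dt\int_{W+(0,t)}\psi_k + O(s^{1/4}),
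\]
uniformly in $k$. The first term on the right is the integral of $\psi_k$ against a
fixed measure with bounded density with respect to $\nu$. It tends to zero by (F4).
Hence $\int_W\psi_k \to 0$, and \eqref{eq:net} gives $|\psi_k|_0 \to 0$.

Applied to differences, \eqref{eq:net} also shows that the unit ball of $\B_0$ is
totally bounded for $|\cdot|_0$. The maps $\psi \mapsto \psi_k$ are uniformly bounded
for $|\cdot|_0$, by Lemma~\ref{lem:four}(a). So the convergence is uniform on that
ball.
\end{proof}

\subsection{Approximation by a projection of rank one}

We now prove Proposition~\ref{prop:main}. Boundedness of $\oT^n$ for $n \ge n_0$ is
contained in Lemma~\ref{lem:four}. Let $\eps>0$ be small; the constants $C$ below do
not depend on it. Choose $k$ with $2^{-k} \le \eps$ and so large that the quantity in
Lemma~\ref{lem:mix} is at most $\eps$. Put $p = kN$. By Lemma~\ref{lem:four}(c), for
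all sufficiently small $h$,
\[
|\oT^p\psi - \nu(\psi)|_0 \le 2\eps\|\psi\| .
\]
Let $e = \oT^p1$. Then $\|e\| \le C$ and $|\nu(e)-1| \le C\eps$. Applying
\eqref{eq:LY} to the function $\oT^p\psi - \nu(\psi)$ gives
\[
\|\oT^{2p}\psi - \nu(\psi)e\|
\le 2^{-k}C\|\psi\| + C\eps\|\psi\| \le C\eps\|\psi\| .
\]
Thus $Q = \oT^{2p}$ is within $C\eps$, in operator norm on $\B$, of the rank one
projection $P\psi = \nu(\psi)e/\nu(e)$. Note that $\|P\| \le C$ and
$\nu\circ P = \nu$.

The resolvent $(z-P)^{-1} = (z-1)^{-1}P + z^{-1}(1-P)$ is bounded by $C$ on the set
$\{|z| \ge \frac12,\ |z-1| \ge \frac14\}$. By a Neumann series, for small $\eps$ the
operator $Q$ has no spectrum in this set, and its resolvent there is within $C\eps$ of
that of $P$. Integrating over $|z-1| = \frac14$, we find that the spectral projection
$\Pi$ of $Q$ for the enclosed disc satisfies $\|\Pi-P\| \le C\eps < 1$. So $\Pi$ has
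rank one. We have $Q\Pi = \lambda\Pi$ with $|\lambda-1| \le C\eps$, and the rest of the
spectrum of $Q$ lies in $\{|z|<\frac12\}$.

Put $e_* = \Pi1$, so that $|\nu(e_*)-1| \le C\eps$. Define $\mu$ by
$\Pi\psi = \mu(\psi)e_*$. Then $\mu(1)=1$, and applying $\nu$ to both sides shows that
$\|\mu-\nu\|_{\B^*} \le C\eps$.

For $n \ge n_0$ the operator $\oT^n$ commutes with $Q$, and hence with $\Pi$. So
$\oT^ne_* = t_ne_*$, where $t_{n+n'} = t_nt_{n'}$ and $t_{2p} = \lambda \ne 0$. This
forces $t_n = \ra_*^n$ for some complex $\ra_* \ne 0$. Writing $n = 2pk'+j$ with
$n_0 \le j<n_0+2p$, we see that $\ra_*^{-n}\oT^n \to \Pi$ in norm, exponentially fast.

In particular, $\ra_*^{-n}\nu(\chi_n) \to \nu(e_*) \ne 0$. Therefore
$\ra_* = \lim\nu(\chi_{n+1})/\nu(\chi_n)$ lies in $(0,1]$, and $\nu(e_*)>0$. Also
$\ra_* \ge \ra_*^{2p} = \lambda \ge 1-C\eps$. The number $\ra_*$ and the projection
$\Pi$ are determined by the limit of $\ra_*^{-n}\oT^n$, so they do not depend on the
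choice of $\eps$. Since $\eps$ can be taken arbitrarily small as $h \to 0$, the proof
is complete. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems for Billiards}

\subsection{The limiting distribution}

By Proposition~\ref{prop:main}, $\nu(\oT^n\psi)/\nu(\chi_n) \to \mu(\psi)$ for
Lipschitz $\psi$. Since $M$ is compact, the probability measures
$f^n_*(\chi_n\nu)/\nu(\chi_n)$ converge weakly to a probability measure $\mu_*$, which
agrees with $\mu$ on Lipschitz functions.

More generally, let $\zeta$ be a finite measure with
$|\zeta(\psi)| \le \mathrm{const}\cdot|\psi|_0$ for all $\psi \in \B_0$. Then $\zeta$
defines an element of $\B^*$, and in the same way
\begin{equation}\label{eq:conv}
\ra_*^{-n}f^n_*(\chi_n\zeta) \to \zeta(e_*)\,\mu_* \qquad\text{weakly.}
\end{equation}

Identify each $u$-curve with its closure, lifted so that its base begins in a fixed
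compact fundamental interval. Adjoin the single points, with $m_W=0$ for these. The
resulting space $\overline\W$ is compact in the Hausdorff metric, and $W \mapsto m_W$
is weakly continuous on it.

\begin{lemma}\label{lem:rep}
There is a finite measure $\omega_*$ on $\overline\W$ with
$\mu_* = \int m_W\,d\omega_*(W)$. Every curve in its support is a limit of curves
$f^{n_k}U_k$, where $n_k \to \infty$ and $U_k$ is a $u$-curve disjoint from $S_{n_k}$.
\end{lemma}

\begin{proof}
Since $0<\nu(e_*) \le C|e_*|_0$, there is $U \in \W$ with $b = \int_Ue_* \ne 0$. Let
$\F = (U,1)$. By \eqref{eq:conv}, $b>0$ and $b^{-1}\ra_*^{-n}\oF_n \to \mu_*$ weakly. In
particular $|\oF_n| = O(\ra_*^n)$.

Fix $N' \ge n_0$ with $C\theta^{N'} \le \frac12$ in Lemma~\ref{lem:growth}. For small
$h$ we have $\ra_*^{N'} \ge \frac34$. The recursion
\[
Z(\oF_{(k+1)N'}) \le \tfrac12Z(\oF_{kN'}) + C|\oF_{kN'}|
\]
then gives $Z(\oF_{kN'}) = O(\ra_*^{kN'})$. By \eqref{eq:slice}, we can write
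$b^{-1}\ra_*^{-kN'}\oF_{kN'} = \int m_W\,d\omega_k(W)$, where the $\omega_k$ have bounded
total mass and are carried by subcurves of the $f^{kN'}$-images of the $kN'$-pieces of
$U$. Any weak limit point of $(\omega_k)$ serves as $\omega_*$.
\end{proof}

\subsection{Proof of Theorems 1 and 2}

\noindent{\bf A. Conditional invariance.} Every $u$-curve meets $\hat S$ in a finite
set, so $\mu_*(\hat S)=0$ by Lemma~\ref{lem:rep}. If $\psi$ is continuous, then
$\oT\psi$ is bounded and continuous off $\hat S$. Hence
\[
\int\oT\psi\,d\mu_* = \lim_{n\to\infty}\frac{\nu(\oT^{n+1}\psi)}{\nu(\chi_n)}
= \ra_*\int\psi\,d\mu_* .
\]
In other words, for every Borel set $A$,
\begin{equation}\label{eq:ci}
\mu_*(f^{-1}A \setminus B) = \ra_*\mu_*(A).
\end{equation}
Taking $A=H$ gives $\mu_*(H)=0$. With this, \eqref{eq:ci} says that
$\of_*\mu_* = \ra_*\mu_*$.

Since $\nu(B)>0$, ergodicity gives $\nu(\chi_n) \to 0$. On the other hand,
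$\ra_*^{-n}\nu(\chi_n) \to \nu(e_*)>0$. Therefore $\ra_*<1$.

\medskip\noindent{\bf B. Convergence.} Let $\eta = \rho\nu \in \G$, and put
$\zeta = (\rho\circ f)\nu$. Each curve $W_t$ in \eqref{eq:foliate} has boundedly many
$1$-pieces, and their images are cone curves. Since $\rho$ is Lipschitz, the variation
of $(\rho\circ f)\cos\vf$ along $W_t$ is bounded uniformly in $t$. By \eqref{eq:pair},
$\zeta$ satisfies the hypothesis of \eqref{eq:conv}. Now $\chi_{n+1} = 1_{M^n}\circ f$
and $\nu$ is invariant, so $\of^n_*\eta = f_*^{n+1}(\chi_{n+1}\zeta)$. Thus
\[
\ra_*^{-n}\of^n_*\eta \to c(\eta)\mu_* \quad\text{weakly}, \qquad
c(\eta) = \ra_*\zeta(e_*).
\]
In particular $\ra_*^{-n}\eta(M^n) \to c(\eta)$. Theorems 1 and 2 follow once we know
that $c(\eta)>0$.

\medskip\noindent{\bf C. Positivity.} Fix $t$ and consider the measures
$\ra_*^{-n}\chi_nm_{W_t}$. The mass they give to a subcurve $U \subset W_t$ converges to
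$\int_Ue_* \le |U|^{1/2}|e_*|_u$. So they converge to a measure $\pi_t$ on $W_t$ without
atoms, and integrals of functions of bounded variation converge as well.

For each $k$, the set $W_t \cap \{\chi_k=0\}$ is a finite union of intervals and points,
and $\chi_n$ vanishes on it for $n \ge k$. It is therefore $\pi_t$-null. Hence $\pi_t$ is
carried by $f^{-1}M^\infty$, where $\rho\circ f>0$. By \eqref{eq:foliate} and dominated
convergence,
\[
\zeta(e_*) = c_\nu\int dt\int(\rho\circ f)\cos\vf\,d\pi_t .
\]
For $\rho \equiv 1$ this equals $\nu(e_*)>0$, so $\pi_t \ne 0$ for a set of $t$ of
positive measure. It follows that $\zeta(e_*)>0$ for every $\eta \in \G$.
\hfill$\square$

\subsection{Proof of Theorem 3}

(a) By \eqref{eq:ci}, $\mu_*(f^{j+1}H) \le \ra_*^{-1}\mu_*(f^jH)$. Since $\mu_*(H)=0$, the
set $\bigcup_{j\ge0}f^jH$ is $\mu_*$-null. By ergodicity it has full $\nu$-measure.

\medskip\noindent
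(b) {\it Step 1: Every nondegenerate curve in the support of $\omega_*$, without its
endpoints, is a local unstable manifold.}

Suppose that $U_k$ are cone curves disjoint from $S$, and that $fU_k$ converges to a
nondegenerate cone curve $V$. We claim that a subsequence of $U_k$ converges to a
nondegenerate cone curve $U$, disjoint from $S$, with $fU=V$.

By \eqref{eq:step}, the inverse branches satisfy $C^{-1}\cos\vf \le |\xi_k'| \le C$, where
$\vf$ is the angle on $fU_k$. Pass to a subsequence along which $U_k$ and $\xi_k$
converge, to $U$ and $\xi$. Then $\xi$ is strictly monotone and maps the base of $V$ onto
the base of $U$, so $U$ is nondegenerate. If the open curve $U$ met $S$, then by (F2) it
would cross a decreasing curve in $S$ that separates the strip. So would $U_k$ for large
$k$, which is false. Hence $f$ is smooth near $U$, and $fU=V$ by continuity.

Now let $W$ be a nondegenerate curve in the support of $\omega_*$. By
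Lemma~\ref{lem:rep}, the claim can be applied any number of times, starting from $V=W$.
Thus $f^{-j}W$ is a cone curve disjoint from $S$ for every $j \ge 1$. By
\eqref{eq:contract}, $|f^{-j}W| \le C\Lambda^{-j}$.

\smallskip\noindent
{\it Step 2: The patches.} On the $r$-axis of each strip, let $J$ range over the compact
intervals with rational endpoints that are shorter than the period. Let $\mathcal{K}_J$ be
the compact set of curves in the support of $\omega_*$ whose closed base contains the
interval concentric with $J$ and twice as long. The restrictions $W|_J$,
$W \in \mathcal{K}_J$, form a compact set of graphs. By Step 1 and (F5), any two of them
are equal or disjoint. They are thus a continuous family of local unstable manifolds,
parametrized by their height over the midpoint of $J$. Put
\[
\mu_J = \int_{\mathcal{K}_J}m_{W|_J}\,d\omega_*(W),
\]
and discard those $J$ for which this measure vanishes. The conditional measures of $\mu_J$
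on the curves of the family are $dr/|J|$, and these have strictly positive densities with
respect to arc length. By Lemma~\ref{lem:rep}, $\mu_J \le \mu_*$. Every interior point of
the base of a curve $W$ in the support lies in some $J$ with $W \in \mathcal{K}_J$. Hence
$\sum_J\mu_J \ge \mu_*$. \hfill$\square$

\subsection{Proof of Theorem 4}

By the last assertion of Proposition~\ref{prop:main}, $\ra_*(\sigma_h) \to 1$, and
$\int\psi\,d\mu_*(\sigma_h) \to \nu(\psi)$ for every Lipschitz $\psi$. Lipschitz functions
are dense in $C(M)$, so $\mu_*(\sigma_h) \to \nu$ weakly. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\small
\begin{thebibliography}{DWY}

\bibitem[BD]{BD} V.~Baladi and M.~F.~Demers, {\it On the measure of maximal entropy for
finite horizon Sinai billiard maps}, J. Amer. Math. Soc. {\bf 33} (2020), 381--449.

\bibitem[BDM]{BDM} H.~Bruin, M.~F.~Demers and I.~Melbourne, {\it Existence and convergence
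properties of physical measures for certain dynamical systems with holes}, Ergodic Theory
Dynam. Systems {\bf 30} (2010), 687--728.

\bibitem[BSC]{BSC} L.~A.~Bunimovich, Ya.~G.~Sinai and N.~I.~Chernov, {\it Markov partitions
for two-dimensional hyperbolic billiards}, Russian Math. Surveys {\bf 45}:3 (1990),
105--152.

\bibitem[C]{C} G.~Canestrari, {\it Linear response for Sinai billiards with small holes},
arXiv:2604.19671 (2026).

\bibitem[CM]{CM} N.~Chernov and R.~Markarian, {\it Chaotic Billiards}, Math. Surveys Monogr.
{\bf 127}, Amer. Math. Soc., 2006.

\bibitem[D1]{D1} M.~F.~Demers, {\it Escape rates and physical measures for the infinite
horizon Lorentz gas with holes}, Dyn. Syst. {\bf 28} (2013), 393--422.

\bibitem[D2]{D2} M.~F.~Demers, {\it Dispersing billiards with small holes}, in Ergodic
Theory, Open Dynamics, and Coherent Structures, Springer Proc. Math. Stat. {\bf 70} (2014),
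137--170.

\bibitem[DL1]{DL1} M.~F.~Demers and C.~Liverani, {\it Stability of statistical properties in
two-dimensional piecewise hyperbolic maps}, Trans. Amer. Math. Soc. {\bf 360} (2008),
4777--4814.

\bibitem[DL2]{DL2} M.~F.~Demers and C.~Liverani, {\it Projective cones for sequential
dispersing billiards}, Comm. Math. Phys. {\bf 401} (2023), 841--923.

\bibitem[DWY]{DWY} M.~F.~Demers, P.~Wright and L.-S.~Young, {\it Escape rates and physically
relevant measures for billiards with small holes}, Comm. Math. Phys. {\bf 294} (2010),
353--388.

\bibitem[DY]{DY} M.~F.~Demers and L.-S.~Young, {\it Escape rates and conditionally invariant
measures}, Nonlinearity {\bf 19} (2006), 377--397.

\bibitem[DZ]{DZ} M.~F.~Demers and H.-K.~Zhang, {\it Spectral analysis of the transfer
operator for the Lorentz gas}, J. Mod. Dyn. {\bf 5} (2011), 665--709.

\bibitem[KL]{KL} G.~Keller and C.~Liverani, {\it Stability of the spectrum for transfer
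operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 28} (1999), 141--152.

\bibitem[LM]{LM} C.~Liverani and V.~Maume-Deschamps, {\it Lasota--Yorke maps with holes:
conditionally invariant probability measures and invariant probability measures on the
survivor set}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 39} (2003), 385--412.

\bibitem[LY]{LY} A.~Lasota and J.~A.~Yorke, {\it On the existence of invariant measures for
piecewise monotonic transformations}, Trans. Amer. Math. Soc. {\bf 186} (1973), 481--488.

\bibitem[PY]{PY} G.~Pianigiani and J.~A.~Yorke, {\it Expanding maps on sets which are almost
invariant: decay and chaos}, Trans. Amer. Math. Soc. {\bf 252} (1979), 351--366.

\bibitem[R]{R} M.~Rychlik, {\it Bounded variation and invariant measures}, Studia Math.
{\bf 76} (1983), 69--80.

\bibitem[S]{S} Ya.~G.~Sinai, {\it Dynamical systems with elastic reflections}, Russian Math.
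Surveys {\bf 25}:2 (1970), 137--189.

\bibitem[Y]{Y} L.-S.~Young, {\it Statistical properties of dynamical systems with some
hyperbolicity}, Ann. of Math. (2) {\bf 147} (1998), 585--650.

\end{thebibliography}

\end{document}
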